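\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\bC{\mathbb C}\def\bR{\mathbb R}\def\bF{\mathbb F}\def\bK{\mathbb K}
\def\bP{\mathbb P}\def\bE{\mathbb E}\def\bZ{\mathbb Z}
\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cN{\mathcal N}\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cU{\mathcal U}
\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\eps{\varepsilon}\def\ii{\mathrm i}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\pr}{pr}
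\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\diag}{diag}

\title{An optimal bound for the least singular value\\ of large auto-covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be the lag-$k$ auto-covariance matrix of an $N$-dimensional white noise with i.i.d.\ entries observed at $n$ times, where $N$ and $n-k$ are of order $n$. For every $z\ne0$ we prove that
\[
\bP\big(s_N(Y-zI_N)\le\eps/n\big)\le C\eps^\beta+2e^{-cn},\qquad\eps\ge0,
\]
with $\beta=1$ if the entries and $z$ are real, and $\beta=2$ otherwise. The entries are only required to be centered with finite variance. They may be discrete, and the norm of the data matrix is not restricted. The bound of Yao and Yuan held at the scale $n^{-37/22}$, with failure probability of order $n^{-1/22}$, for non-real entries with four moments. Our result extends to matrices $XAX^*$ with a bounded, possibly singular, inner matrix $A$ that is far from the multiples of Hermitian matrices. Examples show that the scale $1/n$, the exponents $1$ and $2$ and the exponential term are optimal.
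\end{abstract}

\section{Introduction}

The eigenvalues of a non-Hermitian matrix can move a long way under a small perturbation. This instability is measured by the least singular values of the shifts of the matrix. A lower bound for them is also the hardest input of Girko's Hermitization, the method behind the circular law \citep{TV10,BC12}. For an $n\times n$ matrix with i.i.d.\ entries of variance $1/n$ the right bound is known. In the Gaussian case, the least singular value is below $\eps/n$ with probability of order $\eps$ for real entries and $\eps^2$ for complex entries \citep{Ed88}. \cite{RV08} proved the bound $C\eps+e^{-cn}$ for subgaussian entries, \cite{RT18} reduced the assumption to a finite variance, and \cite{Luh18} obtained the exponent $2$ for a class of complex laws.

Progress has been slower when each random variable enters the matrix twice. For symmetric matrices, \cite{Ver14} obtained an exponent close to $1/8$. The bound $C\eps+e^{-cn}$, for subgaussian entries, was reached a decade later by \cite{CJMS24}, building on \cite{CJMS25}.

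This paper concerns a model with the same kind of dependence and no symmetry. Let $X=(\mathbf x_1,\dots,\mathbf x_n)$ be an $N\times n$ matrix with i.i.d.\ entries of mean $0$ and variance $1/n$. Its lag-$k$ auto-covariance matrix is
\begin{equation}\label{def-Y}
Y=\sum_{j=1}^{n-k}\mathbf x_{j+k}\mathbf x_j^*=XA_kX^*,\qquad (A_k)_{ij}=1_{\{i=j+k\}},
\end{equation}
and the regime of interest is
\begin{equation}\label{regime}
N/n\to\gamma_0\in(0,\infty),\qquad k\ge1,\qquad \limsup k/n<1 .
\end{equation}

\cite{BH20} studied $XAX^*$ for a well-conditioned matrix $A$. They assumed that the entries of $\sqrt nX$ have bounded fourth moments and are not supported on a line, and proved for $z\ne0$ and some $a,b>0$ that
\[
\bP\big(s_N(XAX^*-zI_N)\le t,\ \|X\|\le C_0\big)\le C(n^at^{1/2}+n^{-b}).
\]
This does not cover the nilpotent matrix $A_k$. Under the same conditions on the entries, \cite{YY20} showed that
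\begin{equation}\label{YY}
\bP\big(s_N(Y-zI_N)\le n^{-37/22},\ \|X\|\le C_0\big)\le Cn^{-1/22},
\end{equation}
and deduced that the eigenvalue distribution of $Y$ converges when $k=o(n/\ln n)$ or $k\ge n/2$. Related polynomial bounds have since been found for polynomials in square random matrices \citep{CGH22,Han26a,CKMYZ26}. In particular, \cite{Han26b} allows adjoints and non-Gaussian entries with a bounded density, and obtains a tail of the form $Cn^at^b+o(1)$. We are not aware of an earlier estimate for \eqref{def-Y}, with general entries and lags, that has the correct scale or an exponentially small error term.

Our main result, Theorem~\ref{main}, gives both. For every entry law with mean zero and finite non-zero variance, every lag allowed by \eqref{regime} and every $z\ne0$,
\begin{equation}\label{intro-main}
\bP\big(s_N(Y-zI_N)\le\eps/n\big)\le C\eps^\beta+2e^{-cn},\qquad\eps\ge0 .
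\end{equation}
Here $\beta=1$ if $z$ is real and the entries are real up to a common phase, and $\beta=2$ otherwise. In the setting of \eqref{YY}, this replaces $n^{-1/22}$ by $n^{-15/11}$ and removes the event $\{\|X\|\le C_0\}$. We prove a matching lower bound for Gaussian entries, large lags and small $z$; we do not claim one for all lags or all $z$. For real entries and non-real $z$, our constants depend on a lower bound for $|\Im z|$.

As in \cite{Ver14}, the problem is reduced to the anti-concentration of a quadratic form $x^*Qx$. Since $Q$ is not self-adjoint, this form involves combinations of vectors $Qy_1$ and $Q^*y_2$, which might cancel. It is this cancellation that the exclusion of real entries in \cite{BH20} and \cite{YY20} avoids. We rule it out by a dimension count; a covering argument of a similar nature appears in \cite{Han26a,Han26b}. We then show that the combinations have no arithmetic structure. This step follows the strategy of \cite{CJMS25}, who combine the inversion of randomness of \cite{Tik20} with a second moment estimate for a thin lazy matrix. We prove the version that we need in full, and we replace nets by a volume argument that tolerates heavy tails. Finally, Fourier analysis of $x^*Qx$ loses a logarithm when $Q$ is close to rank one. We remove it by comparing the smoothed density of the form at two scales.

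Section~\ref{sec-prelim} contains the assumptions and some tools. Section~\ref{sec-lsv} states and proves the main theorem, and Section~\ref{sec-opt} discusses its optimality. Standard facts are recalled in the appendix.

We use the following notation.
\begin{itemize}
\item $[n]=\{1,\dots,n\}$. For a vector or matrix $V$, $V_I$ consists of the rows with index in $I$, completed by zeros when this is needed.
\item $s_1(M)\ge s_2(M)\ge\cdots$ are the singular values of $M$, $\|M\|$ is its operator norm, and $|M|$ is its Euclidean (Hilbert--Schmidt) norm.
\item Spaces of vectors and matrices are real Euclidean spaces with $\langle U,V\rangle=\Re\Tr U^*V$. The orthogonal projection on a subspace $K$ is $\Pi_K$.
\item The letters $g,g',g_i$ denote independent standard Gaussian vectors, whose real coordinates are i.i.d.\ $N(0,1)$. Thus $e^{-|y|^2/2}=\bE e^{\ii\langle y,g\rangle}$.
\item Positive constants $C,c$ may change from line to line. They depend only on the parameter $\kappa$ below and on any parameter shown as a subscript. The integer $n$ is large in terms of all fixed parameters. \emph{With high probability} means with probability at least $1-e^{-cn}$.
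\end{itemize}

\section{Preliminaries}\label{sec-prelim}

Fix $\kappa\in(0,1)$ and $\bF\in\{\bR,\bC\}$. We work under three conditions.
\begin{enumerate}
\item[(A1)] The entries of $\sqrt nX$ are independent copies of a variable $\xi\in\bF$ with $\bE\xi=0$ and $\bE|\xi|^2=1$. For an independent copy $\xi'$ and all $t\in\bF$,
\[
\bE\big[\langle t,\xi-\xi'\rangle^2\,1_{\{|\xi|,|\xi'|\le1/\kappa\}}\big]\ge\kappa|t|^2 .
\]
\item[(A2)] $\kappa n\le N\le n/\kappa$, and $A\in\bF^{n\times n}$ satisfies $\|A\|\le1$ and $\Tr AA^*-|\Tr A^2|\ge\kappa n$.
\item[(A3)] $\kappa\le|z|\le1/\kappa$, and either $z\in\bF$ or $|\Im z|\ge\kappa$.
\end{enumerate}
Let $\bK\in\{\bR,\bC\}$ be the field generated by $\bF$ and $z$, and put
\[
d=\dim_\bR\bF,\qquad\beta=\dim_\bR\bK .
\]
Let $\pr:\bK\to\bF$ be the identity if $\bK=\bF$ and the real part otherwise; it acts entrywise. Expanding the square, we see that (A2) implies
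\begin{equation}\label{indep}
|aA+bA^*|^2\ge\kappa n(|a|^2+|b|^2),\qquad a,b\in\bC .
\end{equation}
The conditions are preserved when $(A,z)$ is replaced by $(A^*,\bar z)$, or $\xi$ by $\bar\xi$.

\subsection{Small ball probability}

Let $\tau$ be $(\xi-\xi')1_{\{|\xi|,|\xi'|\le1/\kappa\}}$ multiplied by an independent Bernoulli variable of mean $1/4$. Write its characteristic function as $1-\psi$, so that $\psi(t)=\bE[1-\cos\langle t,\tau\rangle]$. Then
\begin{equation}\label{psi}
\psi(t)\le\min(\tfrac12,|t|^2),\qquad \psi(t)\ge c|t|^2\ \text{ if }|t|\le\kappa,\qquad 1-\big|\bE e^{\ii\langle t,\xi\rangle}\big|^2\ge4\psi(t).
\end{equation}
The last inequality remains true if $\xi$ is conditioned on $|\xi|\le C_1$, for any $C_1\ge1/\kappa$. Following the idea of the $\xi$-norm of \cite{TV08}, we set
\[
|y|_\psi=\Big(\sum_j\psi(y_j)\Big)^{1/2}.
\]
Since $2\psi(t)=\bE|e^{\ii\langle t,\tau\rangle}-1|^2$, this even function satisfies the triangle inequality. Also $|y|_\psi\le|y|$. Vectors indexed by the columns of $X$ will be paired with $X^*$. For them it is understood that $\tau$ and $\psi$ are built from $\bar\xi$.

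\begin{lemma}\label{L-fourier}
Let $x$ have independent coordinates in $\bF$ whose characteristic functions are at most $1-\psi$ in modulus. Let $T$ be a vector of independent copies of $\tau$. For every real-linear map $L$ and every $y$,
\[
\bE e^{-|Lx-y|^2/2}\le\bE e^{-|LT|^2/2}\le\bE e^{-|L^*g|_\psi^2}.
\]
The middle term does not decrease if some coordinates of $T$ are replaced by $0$.
\end{lemma}

\begin{proof}
Write each Gaussian function as a characteristic function. The first term is at most $\bE\prod_j(1-\psi((L^*g)_j))$, and the second is equal to it. Each factor lies between $0$ and $e^{-\psi((L^*g)_j)}$. Replacing a coordinate by $0$ replaces its factor by $1$.
\end{proof}

\begin{lemma}\label{L-conc}
Let $L$ be real-linear with values in $\bF^q$ and $\|L\|\le1$. For every $y$,
\[
\bP\big(|y+Lg|_\psi\le c|L|\big)\le2e^{-c|L|^2}.
\]
\end{lemma}

\begin{proof}
Let $\sigma_j^2=\bE_g\langle(Lg)_j,\tau\rangle^2\le4/\kappa^2$. By (A1),
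\[
\bE\psi(y_j+(Lg)_j)\ge\bE\big[1-e^{-\sigma_j^2/2}\big]\ge c\,\bE\sigma_j^2\ge c\,\bE|(Lg)_j|^2 .
\]
So the $1$-Lipschitz function $g\mapsto|y+Lg|_\psi$ has mean square at least $c|L|^2$. If $|L|$ is large, Lemma~\ref{A-gauss}(ii) applies. If $|L|$ is bounded, the claim is trivial for small $c$.
\end{proof}

\begin{lemma}\label{L-LO}
Let $G$ have $r\le8$ columns, and suppose that $|Ga|_\psi\ge\min(\gamma|a|,h)$ for all $a\in\bF^r$ with $|a|\le R_0$, where $0<h\le\infty$. For all $y$ and $\eps>0$,
\[
\bE\Big[e^{-|y+Gg/\eps|_\psi^2/2}\,1_{\{|g|\le\eps R_0/2\}}\Big]\le(C\eps/\gamma)^{dr}+e^{-h^2/8}.
\]
\end{lemma}

\begin{proof}
Let $a_0$ minimize $|y+Ga|_\psi$ on the ball $|a|\le R_0/2$. On this ball,
$2|y+Ga|_\psi\ge|G(a-a_0)|_\psi\ge\min(\gamma|a-a_0|,h)$. Integrate, using that $g/\eps$ has density at most $\eps^{dr}$.
\end{proof}

\begin{lemma}\label{L-rare}
Let $S$ be a matrix over $\bF$ with at most $n$ rows, $\|S\|\le1$ and $|S|^2\ge\mu n$. For all $y$, $s\ge\gamma$ and $\alpha\in(0,1)$,
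\[
\bP\big(|y+sSg|_\psi\le\alpha\sqrt n\big)\le C_{\gamma,\mu}^n\,\alpha^{\mu n/2}.
\]
\end{lemma}

\begin{proof}
At least $j=\lceil\mu n/2\rceil$ eigenvalues of $SS^*$ are at least $\mu/2$. Hence some $j\times j$ principal minor satisfies $\det(S_JS_J^*)\ge2^{-n}(\mu/2)^j$. As $\|S_J\|\le1$, the density of $S_Jg$ is at most $C_\mu^n$ times the standard Gaussian density.

By the exponential Markov inequality, it now suffices to show that $\bE e^{-\psi(t+sg)/\alpha^2}\le C_\gamma\alpha$ for scalars $t,g\in\bF$. Tile $\bF$ by cubes of diameter $\kappa$. If $t_0$ minimizes $\psi$ on a cube, then $4\psi(u)\ge\psi(u-t_0)\ge c|u-t_0|^2$ on that cube. So the integral of $e^{-\psi/\alpha^2}$ over the cube is at most $C\alpha$. The suprema of the density of $t+sg$ over the cubes have sum at most $C_\gamma$.
\end{proof}

\subsection{Incompressible matrices}

The following notion extends the incompressible vectors of \cite{RV08} to matrices with a few columns.

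\begin{definition}
The \emph{robust rank} of a matrix $V$ over $\bF$ at level $\delta$ is
\[
\rk_\delta(V)=\min_{|I|\le\delta n}\#\{j:s_j(V_{I^c})>\delta\}.
\]
A matrix $G$ is \emph{$\gamma$-flat} if $|Ga|_\psi\ge\gamma|a|$ whenever $|a|\le\gamma\sqrt n$.
\end{definition}

The robust rank is non-increasing in $\delta$, and $\rk_{\delta/2}(V')\ge\rk_\delta(V)$ if $|V-V'|\le\delta/2$. A flat matrix stays flat when rows are added.

\begin{lemma}\label{L-flat}
For $\delta,\mu\in(0,1)$ and $R>0$ there is $\gamma>0$ with the following property. Let $V$ have at most $n/\kappa$ rows and $m\le4$ columns, with $|V|\le R$ and $\rk_\delta(V)\ge r$. Let $|I_0|\le\delta n/2$. Then there are a set $I$ disjoint from $I_0$ with $|I|\le\mu n$, and an isometry $O\in\bF^{m\times r}$, such that $V_IO$ is $\gamma$-flat.
\end{lemma}

\begin{proof}
Delete the rows in $I_0$ and the rows longer than $R(\delta n/2)^{-1/2}$. At most $\delta n$ rows are lost, so the remaining matrix $V'$ has $s_r(V'O)>\delta$ for some isometry $O$. Keep each row of $V'O$ independently with probability $\kappa\mu/2$. The Gram matrix of the rows kept has mean at least $(\kappa\mu\delta^2/2)I_r$, and its entries have variance $O(1/n)$. So some outcome $I$ has $|I|\le\mu n$ and $s_r(V_IO)^2\ge\kappa\mu\delta^2/4$. If $\gamma$ is small and $|a|\le\gamma\sqrt n$, all coordinates of $V_IOa$ have modulus at most $\kappa$, and \eqref{psi} applies.
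\end{proof}

\subsection{Regularization of the norm}

With two moments only, $\|X\|$ need not be bounded. We use diagonal weights in the manner of \cite{RT18} and \cite{ReV18}. For $\vartheta\in(0,1/2)$, call a diagonal matrix of size $n$ or $N$ a \emph{$\vartheta$-weight} if its diagonal entries lie in $\{1,2,4,\dots\}$ and its determinant is at most $e^{\vartheta n}$. At most $2\vartheta n$ of these entries differ from $1$. There are at most $\exp(C\vartheta\ln(1/\vartheta)n)$ weights.

\begin{lemma}\label{L-weights}
With probability at least $1-4e^{-\vartheta n/2}$ there are $\vartheta$-weights $D,D'$ such that
\begin{equation}\label{weights}
\|XD^{-1}\|\le C/\vartheta,\qquad\|D'^{-1}X\|\le C/\vartheta .
\end{equation}
\end{lemma}

\begin{proof}
Let $d_j^2=1+\kappa\vartheta|\mathbf x_j|^2/2$. Since $\bE\prod d_j^2\le e^{\vartheta n/2}$, we have $\prod d_j\le e^{\vartheta n/2}$ with probability at least $1-e^{-\vartheta n/2}$. The vectors $u_j=\mathbf x_j/d_j$ are independent, with $|u_j|\le C\vartheta^{-1/2}$ and $\bE|u_j|^2\le1/\kappa$. Also $|\bE u_j|\le n^{-1/2}$, because $\bE|\langle\mathbf x_j,e\rangle|\le n^{-1/2}$ for unit vectors $e$. Hence $\bE|\sum\pm u_j|\le C\sqrt n$ for every choice of signs. By Lemma~\ref{A-diff} and a union bound, $|\sum\pm u_j|\le C\sqrt{n/\vartheta}$ for all signs, with probability at least $1-e^{-n}$.

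Lemma~\ref{A-groth} then gives a probability vector $(p_j)$ such that
\[
|Xa|^2\le\frac{Cn}{\vartheta}\sum_jp_jd_j^2|a_j|^2\le\frac{C}{\vartheta^2}\sum_j\hat d_j^{\,2}|a_j|^2,\qquad\hat d_j=d_j(1+\vartheta np_j)^{1/2}.
\]
Since $\prod\hat d_j\le e^{\vartheta n}$, rounding each $\hat d_j$ down to a power of two gives $D$. The same argument for $X^*$ gives $D'$.
\end{proof}

\section{Least singular value estimation}\label{sec-lsv}

\begin{theorem}\label{main}
Assume (A1)--(A3). There are $C,c>0$, depending only on $\kappa$, such that for all $\eps\ge0$,
\[
\bP\big(s_N(XAX^*-zI_N)\le\eps/n\big)\le C\eps^\beta+2e^{-cn}.
\]
\end{theorem}

\begin{corollary}
Assume \eqref{regime} and fix $z\ne0$. Then \eqref{intro-main} holds for every fixed law of $\xi=\sqrt nX_{11}$ with mean $0$ and variance $1$. It also holds for laws depending on $n$ with bounded fourth moments, provided that they are real or that $\sup_n|\bE\xi^2|<1$.
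\end{corollary}

\begin{proof}
We have $\Tr A_kA_k^*=n-k$ and $\Tr A_k^2=0$, which gives (A2) for large $n$. If $|\bE\xi^2|=1$, then $\xi$ is real up to a phase that does not affect $Y$, and we take $\bF=\bR$. Otherwise we take $\bF=\bC$ and use $\bE\langle t,\xi-\xi'\rangle^2\ge(1-|\bE\xi^2|)|t|^2$. In both cases (A1) holds for small $\kappa$, by uniform integrability of $|\xi|^2$.
\end{proof}

\noindent\underline{Outline of the proof of Theorem~\ref{main}}:\quad
We first deduce the theorem from three estimates, Propositions~\ref{P-comp}, \ref{P-good} and~\ref{P-quad}. The first excludes compressible vectors and is proved in Section~\ref{S-comp}. The second excludes cancellation and arithmetic structure, and occupies Sections~\ref{S-rank}--\ref{S-arith}. The third is a small ball estimate for a quadratic form. It is derived from the second in Section~\ref{S-quad}.

\medskip
Write $M=XAX^*-zI_N$. For all but countably many $z$, the matrix $M$ and its principal submatrices are almost surely invertible. Since $s_N(M)$ is $1$-Lipschitz in $z$ and the constants depend only on $\kappa$, we may assume that this is so. Put
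\[
Q=A-AX^*M^{-1}XA .
\]
A direct computation gives $XQ=-zM^{-1}XA$. Hence, for every $y\in\bK^n$, the vectors $p=Qy$ and $v=-M^{-1}XAy$ satisfy
\begin{equation}\label{system}
p=AX^*v+Ay,\qquad Xp=zv .
\end{equation}
In particular,
\begin{equation}\label{AQ}
A=(I_n-z^{-1}AX^*X)\,Q .
\end{equation}
The same identities hold for $Q^*$, with $(A^*,\bar z)$ in place of $(A,z)$.

\begin{proposition}\label{P-comp}
There are constants $\vartheta\in(0,\kappa/8)$ and $\delta_0>0$ such that the following holds with high probability, for every fixed subspace $\cB\subset\bK^n$ of dimension at most $6$. There are $\vartheta$-weights satisfying \eqref{weights}, and
\begin{equation}\label{comp}
|v_{I^c}|+|Xp-zv|\ge\delta_0\max(|v|,|p|)
\end{equation}
for all $v\in\bK^N$, $p\in AX^*v+\cB$ and $|I|\le2\vartheta n$. If moreover $Xp=zv$, then $|v|\le C|p|$.
\end{proposition}

Given $c_0>0$, call a subspace $\cY\subset\bK^n$ \emph{good} if
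\begin{equation}\label{good}
\big|\pr(Qy_1+Q^*y_2)_{S^c}\big|_\psi^2\ge c_0\min(\nu^2,n),\qquad\nu^2=|Qy_1|^2+|Q^*y_2|^2,
\end{equation}
for all $y_1,y_2\in\cY$ with $\nu\le e^{c_0n}$ and all $S\subset[n]$ with $|S|\le c_0n$.

\begin{proposition}\label{P-good}
There is a constant $c_0\in(0,1)$ such that every fixed subspace of $\bK^n$ of dimension at most $5$ is good with high probability.
\end{proposition}

\begin{proposition}\label{P-quad}
Let $x\in\bF^n$ be independent of $X$, with i.i.d.\ coordinates distributed as $\bar\xi$. Let $\rho^2=\sum_{j\ge2}s_j(Q)^2$. For all $w\in\bK$ and $\eps\ge0$,
\[
\bP\big(|x^*Qx-w|\le\eps(\rho+|Qx|)\big)\le C\eps^\beta+e^{-cn}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
We may take $0<\eps\le1$ and $n$ large. Suppose that $|M^*u|\le\eps/n$ for a unit vector $u$. Apply \eqref{comp} for $(A^*,\bar z)$ and $\cB=\{0\}$. With high probability it forces $|u_{I^c}|\ge\delta_0/2$ for all $|I|\le2\vartheta n$. So at least $\vartheta n$ indices satisfy $|u_i|\ge c/\sqrt n$. Now $|u_i|\le|M^{-1}e_i|\,|M^*u|$, and the rows of $X$ are exchangeable. By Markov's inequality,
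\begin{equation}\label{reduction}
\bP\big(s_N(M)\le\eps/n\big)\le C\,\bP\big(|M^{-1}e_N|\ge c\sqrt n/\eps\big)+e^{-cn}.
\end{equation}

Let $x^*/\sqrt n$ be the last row of $X$. Let $X'$ consist of the other rows, and build $M',Q'$ from $X'$. The propositions apply to $X'$, with $\kappa/2$ in place of $\kappa$. Schur's formula gives
\[
M^{-1}e_N=\frac{\sqrt n}{x^*Q'x-nz}\begin{pmatrix}-M'^{-1}X'Ax\\ \sqrt n\end{pmatrix}.
\]
Condition on $x$ and apply Proposition~\ref{P-comp} with $\cB=\bK Ax$. By \eqref{system}, $|M'^{-1}X'Ax|\le C|Q'x|$ with high probability.

By \eqref{weights}, $X'^*X'$ is the sum of a matrix of norm at most $C$ and a matrix of rank at most $\kappa n/4$. By (A2), $A$ has at least $\kappa n/2$ singular values that are at least $\sqrt{\kappa/2}$. So \eqref{AQ} shows that $Q'$ has at least $\kappa n/4$ singular values that are at least $c$. The quantity $\rho'$ associated with $Q'$ is therefore at least $c\sqrt n$.

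Up to an event of probability $e^{-cn}$, the event on the right of \eqref{reduction} thus implies
$|x^*Q'x-nz|\le C\eps(\rho'+|Q'x|)$. Proposition~\ref{P-quad} completes the proof.
\end{proof}

\subsection{Estimate \eqref{comp} for compressible vectors}\label{S-comp}

For unit vectors $v',p'$ and $|I|\le N/2$, the linear maps $Z\mapsto AZ^*v'$ and $Z\mapsto Z_{I^c}p'$ on $\bF^{N\times n}$ have norm at most $1$ and squared Hilbert--Schmidt norm at least $\kappa n/2$. By Lemmas~\ref{L-fourier} and~\ref{L-conc}, there are $c_1,c_2,c_3\in(0,1)$ such that, for fixed $b'$, $|v'|\ge1/2$ and $|p'|\ge c_1/2$,
\begin{equation}\label{onevector}
\bP\big(|AX^*v'+b'|\le2c_1\big)\le e^{-c_2n},\qquad\bP\big(|X_{I^c}p'|\le c_3\big)\le e^{-c_2n}.
\end{equation}

Let $\vartheta$ be small and $\delta_0=\vartheta^4$. Suppose that \eqref{weights} holds and that \eqref{comp} fails for $v$, $p=AX^*v+b$ and $I$, with $\max(|v|,|p|)=1$. Add to $I$ the indices with $D'_{ii}\ne1$. Then
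\[
|I|\le4\vartheta n,\qquad\|X_{I^c}\|\le C/\vartheta,\qquad|b|\le1+\|X\|\le e^{2\vartheta n}.
\]
By Lemma~\ref{A-cover}, we can find $v'$ supported on $I$ and $b'\in\cB$ with $|D'(v-v')|\le2\delta_0$ and $|b-b'|\le\delta_0$, in such a way that $(D',I,v',b')$ belongs to a deterministic list of length $\exp(C\vartheta\ln(1/\vartheta)n)$. The vector $p'=AX^*v'+b'$ satisfies $|p-p'|\le C\vartheta^3$.

If $|p|\le c_1$, then $|v'|\ge1/2$ and $|p'|\le2c_1$. If $|p|>c_1$, then $|p'|\ge c_1/2$ and
\[
|X_{I^c}p'|\le|z||v_{I^c}|+|Xp-zv|+C\vartheta^2\le c_3 .
\]
For a fixed element of the list, $p'$ depends only on the rows in $I$, so it is independent of $X_{I^c}$. By \eqref{onevector}, each alternative has probability at most $e^{-c_2n}$. A union bound proves \eqref{comp} if $\vartheta$ is small enough.

If $Xp=zv$, take $I=\{i:D'_{ii}\ne1\}$ to get $\delta_0|v|\le|v_{I^c}|=|X_{I^c}p|/|z|\le C|p|$. This proves Proposition~\ref{P-comp}. From now on $\vartheta$ and $\delta_0$ are fixed constants.

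\subsection{Absence of cancellation}\label{S-rank}

Fix $\cY$ as in Proposition~\ref{P-good}. Enlarge it by one vector outside $\ker A\cup\ker A^*$. By \eqref{AQ}, neither $Q$ nor $Q^*$ vanishes on $\cY$.

A \emph{configuration} is a triple $\omega=(V,W,B)$, where
\[
V=(v_1,v_2)\in\bK^{N\times2},\qquad W=(w_1,w_2)\in\bK^{n\times2},\qquad B=(b_1,b_2)\in A\cY\times A^*\cY .
\]
With $\Lambda=\diag(z,\bar z)$, we attach to it
\[
P=(p_1,p_2)=(Aw_1+b_1,\ A^*w_2+b_2),\qquad\cR\omega=(X^*V-W,\ XP-V\Lambda).
\]
It is a \emph{solution} if $\cR\omega=0$ and $|p_1|=|p_2|=1$. By \eqref{system}, every pair $(Qy_1,Q^*y_2)$ of unit vectors with $y_1,y_2\in\cY$ is the matrix $P$ of a solution.

It is convenient to work over $\bF$. Identify $\bK^2$ with $\bF^m$, where $m=2\beta/d$, and identify a matrix $V$ with two columns over $\bK$ with the $\bF$-linear map $a\mapsto\pr(Va)$. From now on $V,W,B,P$ are matrices over $\bF$ with $m$ columns. Norms and the formula for $\cR$ are unchanged. If $\Pi_1,\Pi_2$ are the projections on the two factors of $\bK^2$, then
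\[
P=AW\Pi_1+A^*W\Pi_2+B .
\]
Put $\Delta=dm(N+n)$. The space of configurations has real dimension between $\Delta$ and $\Delta+24$. We normalize its Lebesgue measure $\vol$ so that the unit ball has measure $1$.

Let $\cE$ be the event that Proposition~\ref{P-comp} holds for $(A,z,A\cY)$ and for $(A^*,\bar z,A^*\cY)$. On $\cE$, all solutions satisfy $|V|,|P|\le R$ for a constant $R$. By \eqref{weights}, Lemma~\ref{A-cover} and the count of weights, there is a deterministic set $\cZ$ of at most $C^n$ matrices such that, on $\cE$,
\begin{equation}\label{image}
\dist(XU,\cZ)\le1\quad\text{and}\quad\dist(X^*U',\cZ)\le1
\end{equation}
for all $U,U'$ with $m$ columns and $|U|,|U'|\le1$. Consequently there is a deterministic union $\cU$ of $C^n$ unit balls that contains all solutions on $\cE$.

The next lemma replaces the usual net argument. We write $\cS^\eps$ for the open $\eps$-neighbourhood of a set $\cS$.

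\begin{lemma}\label{L-volume}
Let $e^{-2n}\le\eps\le1$. If $\cE$ holds and $\cS$ contains a solution, then
\[
1\le C^n\eps^{-\Delta}\int_{\cS^\eps}1_{\{|\cR\omega|\le\eps\}}\,d\omega .
\]
\end{lemma}

\begin{proof}
The linear map $L\omega=\frac12(V,P,W,B)$ is a contraction. Let $\hat D$ multiply the first component by $D'$ and the second by $D$. By \eqref{weights}, $|\omega|+|\cR\omega|\le C|\hat DL\omega|$. Since $\hat D\ge I$, we have $\det(L^*\hat D^2L)\le\det\hat D^2\le C^n$. So the ellipsoid $\{|\hat DL\omega|\le c\eps\}$ has volume at least $C^{-n}\eps^{\Delta+24}\ge C^{-n}\eps^\Delta$. Its translate by a solution in $\cS$ lies in $\cS^\eps\cap\{|\cR\omega|\le\eps\}$.
\end{proof}

\begin{lemma}\label{L-three}
There is a constant $\eta>0$ such that any two $\bF$-subspaces $K,K'$ of $\bF^m$, not both zero, satisfy one of the following:
\begin{enumerate}
\item[(i)] $\dist(a,\Lambda K')\ge\eta$ for some unit vector $a\in K$;
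\item[(ii)] $\dist(\Pi_sa,K)\ge\eta$ for some unit vector $a\in K'$ and some $s\in\{1,2\}$;
\item[(iii)] $\|\Pi_{K^\perp}\Pi_s\|\le\delta_0/(2R)$ for some $s\in\{1,2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise, compactness gives a point $z$ satisfying (A3) for the same fields and subspaces $K,K'$, not both zero, such that
\[
K'\subset\Pi_1K'+\Pi_2K'\subset K\subset\Lambda K',
\]
while $K$ contains neither factor of $\bK^2$. Comparing dimensions shows that all inclusions are equalities. So $K=\Pi_1K\oplus\Pi_2K$ is non-zero and invariant under $\Lambda$. Each $\Pi_sK$ is an $\bF$-subspace of $\bK$ that is invariant under multiplication by $z$ or $\bar z$. It is therefore $\{0\}$ or $\bK$. Hence $K$ contains a factor, which is a contradiction.
\end{proof}

\begin{lemma}\label{L-rank}
There is a constant $\delta_*>0$ such that, with high probability, every solution satisfies $\rk_{\delta_*}(V)=\rk_{\delta_*}(P)=m$.
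\end{lemma}

\begin{proof}
We claim that for each $\delta\in(0,1)$ there is $\eps=\eps(\delta)\in(0,\delta/4)$ with the following property. If $r+r'<2m$, the probability that $\cE$ holds and some solution has
\begin{equation}\label{plateau}
\rk_\delta(V)=\rk_\eps(V)=r,\qquad\rk_\delta(P)=\rk_\eps(P)=r'
\end{equation}
is at most $e^{-n}$. This suffices. Indeed, take $\delta_1=1/2$, $\delta_{j+1}=\eps(\delta_j)$ and $\delta_*=\delta_{2m+1}$. The ranks are non-decreasing in $j$. If their sum is less than $2m$ at level $\delta_*$, they agree at two consecutive levels.

In the proof of the claim, $C$ and $c$ do not depend on $\delta$ or $\eps$.

\medskip\noindent\textbf{Step (a). Linear constraints.}
A solution satisfying \eqref{plateau} admits sets $I_0,J_0$ of size at most $\eps n$, subspaces $K,K'\subset\bF^m$ of codimensions $r,r'$, matrices $V^0,P^0$ supported on the rows $I_0,J_0$, and a matrix $B^0$, such that
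\[
|(V-V^0)\Pi_K|+|(P-P^0)\Pi_{K'}|+|B-B^0|\le C\eps .
\]
Using $\eps$-nets, we take these data from a list of length $C^n(C/\eps)^{C\eps n+C}\le C^n$. By \eqref{image}, at the cost of $C^n$ further choices we also know $X(P-P^0)\Pi_{K'}$ and $X^*(V-V^0)\Pi_K$ up to $C\eps$. Fix all these data, and condition on the rows $I_0$ and the columns $J_0$ of $X$. Since $V\Lambda=XP$ and $W=X^*V$, the four matrices
\begin{equation}\label{four}
V\Pi_K,\qquad V\Lambda\Pi_{K'},\qquad W\Pi_K,\qquad(AW\Pi_1+A^*W\Pi_2)\Pi_{K'}
\end{equation}
are now prescribed up to $C\eps$. Let $\cS$ be the set of $\omega\in\cU$ that obey these constraints and satisfy $|V|,|P|\le R$, $\rk_\delta(V)=r$ and $\rk_\delta(P)=r'$.

\medskip\noindent\textbf{Step (b). The volume.}
The second and third matrices in \eqref{four} fix, up to $C\eps$, the projection of $\omega$ on a subspace of real dimension
\[
d(m-r')N+d(m-r)n=\Delta-d(rn+r'N).
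\]
Apply Lemma~\ref{L-three}. In case (iii), $|(v_s)_{I_0^c}|\le C\eps+\delta_0/2$. For small $\eps$ this contradicts \eqref{comp}, so such data can be discarded.

In case (i), $V$ is prescribed up to $C\eps$ on $\Lambda K'+\bF a$. This fixes $dN$ more dimensions.

In case (ii), let $a_s=\Pi_{K^\perp}\Pi_sa$ for $s=1,2$. The last two matrices in \eqref{four} determine $AWa_1+A^*Wa_2$ up to $C\eps$. This is a linear function of $W\Pi_{K^\perp}$ with norm at most $2$ and real rank at most $2n$. By \eqref{indep}, applied to each column of $W$, its squared Hilbert--Schmidt norm is at least $\kappa\eta^2n$. So it has $cn$ singular values that are at least $c$, and $cn$ more dimensions are fixed.

In both cases there is a constant $c_1\in(0,1)$ such that
\begin{equation}\label{deficit}
\vol(\cS^\eps)\le C^n\eps^{\Delta-d(rn+r'N)+c_1n}.
\end{equation}

\noindent\textbf{Step (c). The probability.}
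Let $\omega\in\cS^\eps$, $\mu=c_1/32$ and $\eps\le\mu$. At level $\delta/2$ the ranks of $V,P$ are at least $r,r'$. Lemma~\ref{L-flat} gives sets $I,J$ of size at most $\mu n$, disjoint from $I_0,J_0$, and isometries $O,O'$ such that $V_IO$ and $P_JO'$ are $\gamma_\delta$-flat.

Condition on all entries outside the blocks $I\times(J\cup J_0)^c$ and $(I\cup I_0)^c\times J$. The rows $j\notin J\cup J_0$ of $(X^*V-W)O$ and the rows $i\notin I\cup I_0$ of $(XP-V\Lambda)O'$ are then independent. By Lemmas~\ref{L-fourier} and~\ref{L-LO}, a row $\zeta$ of the first kind satisfies
\[
\bE e^{-n|\zeta|^2/(2\eps^2)}\le C_\delta\eps^{dr}+\bP\big(|g|>\eps\gamma_\delta\sqrt n/2\big)\le C_\delta\eps^{dr}.
\]
The same holds for the second kind, with $r'$. Since $dr,dr'\le4$, the conditional probability that $|\cR\omega|\le\eps$ is at most $C_\delta^n\eps^{d(rn+r'N)-16\mu n}$.

Take expectations in Lemma~\ref{L-volume}, use \eqref{deficit}, and sum over the data. The probability in the claim is at most $C_\delta^n\eps^{c_1n/2}$, which is at most $e^{-n}$ for small $\eps$.
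\end{proof}

\subsection{A second moment estimate}\label{S-second}

Call a matrix $G$ \emph{$(\gamma,\alpha)$-regular} if
\[
|Ga|_\psi\ge\min(\gamma|a|,\alpha\sqrt n)\qquad\text{for all }|a|\le e^n .
\]
This corresponds to an exponentially large least common denominator in the sense of \cite{RV08}. For $G\in\bF^{\ell\times m}$ and $U\in\bF^{N'\times m}$, put
\[
\Psi_\eps(G,U)=\bE_H\exp\Big(-\frac{|HG|^2+|H^*U|^2}{2\eps^2}\Big),
\]
where $H^*$ is an $\ell\times N'$ matrix of independent copies of $\tau$. The following lemma is our form of the central estimate of \cite{CJMS25}. It is essential that $C_\gamma$ does not depend on $\alpha$.

\begin{lemma}\label{L-second}
There is a constant $\mu\in(0,\kappa/2)$ such that the following holds for $\ell=\lfloor\mu n\rfloor$ and $\gamma,\alpha\in(0,1)$. Let $G$ be $(\gamma,\alpha)$-regular with $|G|\le R+1$, and let $N'\le n/\kappa$. Let the columns of $U$ be $u_l+n^{-1/2}S_lg_l$, $l\le m$, where $u_l$ and $S_l$ are fixed, $\|S_l\|\le1$ and $|S_l|^2\ge\kappa n/2$. Then
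\[
\bE_U\Psi_\eps(G,U)^2\le C_\gamma^n\,\eps^{2dm(N'+\ell)}\qquad\text{for }e^{-c_{\gamma,\alpha}n}\le\eps\le1 .
\]
\end{lemma}

\begin{proof}
Put two independent copies of the matrix $H$ side by side, and denote the resulting $N'\times2\ell$ matrix again by $H$. The matrix $\tilde G=\diag(G,G)$ is $(\gamma,\alpha)$-regular. With $\Upsilon=\exp(-|H\tilde G|^2/(2\eps^2))$ we have
\[
\Psi_\eps(G,U)^2=\bE_H\big[\Upsilon e^{-|H^*U|^2/(2\eps^2)}\big].
\]
Let $\eta$ be a small constant. Let $q_l$ be the number of $i\le2\ell$ with $s_i(S_l^*H)\le\eta\sqrt n$, and let $q=\max_lq_l$. Integrating over $U$ by Lemma~\ref{A-gauss}(i), we obtain
\begin{equation}\label{corank}
\bE_U\Psi_\eps(G,U)^2\le(\eps/\eta)^{2dm\ell}\,\bE\big[\Upsilon\eps^{-dmq}\big].
\end{equation}
Write $\Xi=(C_\gamma\eps^{2dm})^{N'}$. We show that $\bE\Upsilon\le\Xi$, and that there are a constant $c_2$ and an integer $j_0=j_0(\gamma)$ such that
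\begin{equation}\label{ranktail}
\bE\big[\Upsilon1_{\{q_l\ge2j\}}\big]\le\Xi\,e^{-c_2nj},\qquad j_0\le j\le\min(\ell,\alpha^2n/30).
\end{equation}
We drop the index $l$ from $S_l$.

\medskip\noindent\textbf{Step (a). One isometry.}
Fix an isometry $O\in\bF^{2\ell\times j}$. Let $\Gamma$ be a standard Gaussian matrix with $j$ columns, and let $h_1,\dots,h_{N'}$ be the columns of $(S\Gamma)^*$. Lemma~\ref{L-fourier} gives
\[
\bE\big[\Upsilon e^{-|S^*HO|^2/2}\big]\le\bE\prod_{i\le N'}\exp\big(-|\tilde Gg_i/\eps+Oh_i|_\psi^2\big).
\]
Consider the $1$-Lipschitz function
\[
\varphi(h)=\min\Big(\sqrt j,\ \inf_{|a|\le e^n/2}|\tilde Ga+Oh|_\psi\Big).
\]
By Lemma~\ref{L-LO}, the mean of the $i$-th factor with respect to $g_i$ is at most
\[
e^{-\varphi(h_i)^2/2}\big((C\eps/\gamma)^{2dm}+e^{-\alpha^2n/8}\big)+\bP\big(|g|>\eps e^n/2\big)\le C_\gamma\eps^{2dm}e^{-\varphi(h_i)^2/2},
\]
provided that $c_{\gamma,\alpha}\le\alpha^2/64$. The same computation without $O$ gives $\bE\Upsilon\le\Xi$.

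At least $\kappa n/4$ rows of $S$ have length at least $\kappa/2$. For such a row, $h_i$ is a standard Gaussian vector of $\bF^j$ multiplied by a number in $[\kappa/2,1]$. With probability at least $7/8$ we have $|h_i|\le4\sqrt j$. Suppose that this holds and that $\varphi(h_i)<c_1\sqrt j$, where $c_1<1$. A minimizer $a$ then satisfies $|\tilde Ga|_\psi\le5\sqrt j<\alpha\sqrt n$, so $|a|\le5\sqrt j/\gamma$ by regularity. Move $a$ to a $1$-net of this ball, which has at most $(C\sqrt j/\gamma)^8$ points. This changes $|\tilde Ga+Oh_i|_\psi$ by at most $R+1$. By Lemma~\ref{L-conc} and a union bound, the event has probability at most $1/4$ if $c_1$ is a small constant and $j\ge j_0(\gamma)$. Hence $\bE\varphi(h_i)\ge c_1\sqrt j/2$ for these rows.

The function $\Theta=(\sum_i\varphi(h_i)^2)^{1/2}$ is $1$-Lipschitz in $\Gamma$, and
$\bE\Theta\ge(N')^{-1/2}\sum_i\bE\varphi(h_i)\ge c\sqrt{nj}$.
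By Lemma~\ref{A-gauss}(ii), $\bE e^{-\Theta^2/2}\le e^{-4c_2nj}$. The constant $c_2$ does not depend on $\gamma,\alpha,\mu$ or $\eta$. Therefore
\begin{equation}\label{oneO}
\bE\big[\Upsilon1_{\{|S^*HO|^2\le4c_2nj\}}\big]\le\Xi\,e^{-2c_2nj}.
\end{equation}

\noindent\textbf{Step (b). Rounding.}
We use random rounding as in \cite{Liv21}. If $q_l\ge2j$, some isometry $O_0\in\bF^{2\ell\times2j}$ has $|S^*HO_0|^2\le2\eta^2nj$. Round its real coordinates to neighbouring points of $\eta\ell^{-1/2}\bZ$, independently and without bias. The result $O_1$ satisfies $|O_1-O_0|^2\le8\eta^2j$. Since $\tau$ is bounded, the mean of $|H(O_1-O_0)|^2$ over the rounding is at most $4j\eta^2|H|^2/\ell\le C\eta^2nj$. So some outcome has $|S^*HO_1|^2\le C\eta^2nj$.

For small $\eta$ we have $s_j(O_1)\ge1/2$ and $|O_1|\le2\sqrt j$. Let $O$ consist of the first $j$ left singular vectors of $O_1$. Then $OO^*\le4O_1O_1^*$, so $|S^*HO|^2\le4c_2nj$ if $\eta$ is a small enough constant. The number of possible matrices $O_1$ is at most $(C/\eta)^{8\ell j}$. This is at most $e^{c_2nj}$ if $\mu$ is a small enough constant. Now \eqref{oneO} implies \eqref{ranktail}.

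\medskip\noindent\textbf{Step (c). Summation.}
For $2j_0\le i\le2\ell$, bound the contribution of $\{q=i\}$ by \eqref{ranktail} with $j=\lfloor\min(i/2,\alpha^2n/30)\rfloor\ge\alpha^2i/60$. This gives
\[
\bE\big[\Upsilon\eps^{-dmq}\big]\le\Xi\Big(\eps^{-8j_0}+m\sum_{i\ge2j_0}\eps^{-4i}e^{-c_2\alpha^2ni/60}\Big)\le\Xi\,e^n
\]
if $c_{\gamma,\alpha}$ is small. The lemma follows from \eqref{corank}.
\end{proof}

\subsection{Estimate \eqref{good}: absence of arithmetic structure}\label{S-arith}

Let $T$ be an $N\times n$ matrix of independent copies of $\tau$. Put
\[
L_\omega T=(T^*V,\,TP),\qquad F(\omega,\eps)=\bE e^{-|L_\omega T|^2/(2\eps^2)}.
\]
By Lemma~\ref{L-fourier},
\begin{equation}\label{F1}
\bP\big(|\cR\omega|\le\eps\big)\le e^{n/2}F(\omega,\eps).
\end{equation}

\begin{lemma}\label{L-stable}
If $|\omega-\omega'|\le c\eps$, then $F(\omega',\eps)\le C^nF(\omega,2\eps)$.
\end{lemma}

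\begin{proof}
First, $|\bE e^{\langle s,\tau\rangle+\ii\langle t,\tau\rangle}|\le(1-\psi(t))e^{C|s|^2}$ for all $s,t\in\bF$. Indeed, $\tau$ is bounded and symmetric, and $1-\psi\ge1/2$. For $|s|\le1$, the real part of the expectation is $1-\psi(t)+O(|s|^2)$ and the imaginary part is $O(|s|)$. For $|s|>1$, the modulus is at most $e^{C|s|}$.

Next, $|L_{\omega'}T|^2\ge\frac14|L_\omega T|^2-|L_{\omega-\omega'}T|^2$. Hence
\begin{align*}
F(\omega',\eps)&\le\bE\exp\Big(\frac{\ii}{2\eps}\langle T,L_\omega^*g\rangle+\frac1\eps\langle T,L^*_{\omega-\omega'}g'\rangle\Big)\\
&\le F(\omega,2\eps)\,\bE\exp\big(C|L^*_{\omega-\omega'}g'|^2/\eps^2\big).
\end{align*}
The vector $g'$ has dimension $\Delta$, and $\|L_{\omega-\omega'}\|\le C|\omega-\omega'|$. So the last mean is at most $2^\Delta$.
\end{proof}

Let $\cF$ be the set of $\omega\in\cU$ with $|V|,|P|\le R$ and $\rk_{\delta_*}(V)=\rk_{\delta_*}(P)=m$. With high probability it contains all solutions. Let $\cF'$ be its $(\delta_*/4)$-neighbourhood.

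Take $\ell$ from Lemma~\ref{L-second}. Call $(I,J)$ \emph{admissible} if $I\subset[N]$ and $J\subset[n]$ have size $\ell$, and $J$ contains the indices of the $\lfloor\ell/3\rfloor$ longest rows of $A$ and of $A^*$. Then $|A_J|^2,|(A^*)_J|^2\ge cn$. By Lemma~\ref{L-flat} there is a constant $\gamma$ such that every $\omega\in\cF'$ has two properties:
\begin{itemize}
\item $V_I$ and $P_J$ are $\gamma$-flat for some admissible pair $(I,J)$;
\item $P_{S^c}$ is $\gamma$-flat whenever $|S|\le\delta_*n/4$.
\end{itemize}
Let $\alpha\in(0,1/2)$ be chosen below. Until then, $C$ and $c$ do not depend on $\alpha$. Let $\eps_*$ be the smallest power of two that exceeds $e^{-c_{\gamma,\alpha}n}$.

\medskip\noindent\textbf{Step (a). Two integrals.}
Let $\cN$ be the set of $\omega\in\cF'$ for which $\min(|V_Ia|_\psi,|P_Ja|_\psi)<\alpha\sqrt n$ for some admissible pair and some $a$ with $\gamma\sqrt n\le|a|\le e^n$. We claim that, for a constant $c_1$,
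\begin{equation}\label{integrals}
\vol(\cN)\le C^n\alpha^{c_1n},\qquad\int_{\cF'\setminus\cN}F(\omega,\eps)^2\,d\omega\le C^n\eps^{2\Delta}\quad(\eps_*\le\eps\le1).
\end{equation}
The set $\cF'$ is covered by $C^n$ balls of radius $2$. On a ball with center $\omega_0$, the measure $\vol$ is at most $C^n$ times the law of $\omega_0+g/\sqrt n$. There are at most $2^{N+n}$ admissible pairs. So we may take $\omega=\omega_0+g/\sqrt n$, condition on $B$, and fix $(I,J)$.

For the first bound, move $a$ to a $1$-net of the annulus, which has at most $C^n$ points. This at most doubles the threshold $\alpha\sqrt n$. Some coordinate of $a$ has modulus at least $\gamma\sqrt n/2$. Condition on the other columns of $V$ and $W$, and apply Lemma~\ref{L-rare} with $S$ equal to $I_\ell$, $A_J$ or $(A^*)_J$.

For the second bound, we may assume that $V_I$ and $P_J$ are $(\gamma,\alpha)$-regular and have norm at most $R+1$. Replace by $0$ the entries of $T$ outside $(I^c\times J)\cup(I\times J^c)$. Lemma~\ref{L-fourier} gives
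\[
F(\omega,\eps)\le\Psi_\eps(P_J,V_{I^c})\,\Psi_\eps(V_I,P_{J^c}).
\]
Condition on $V_I$ and $P_J$. Then $V_{I^c}$ and $P_{J^c}$ are independent and have the form required in Lemma~\ref{L-second}. For $V_{I^c}$, each $S_l$ is the identity. For $P_{J^c}$, we have $S_l=\tilde A_{J^c}\Pi_{\ker\tilde A_J}$, where $\tilde A$ is $A$ or $A^*$; thus $|S_l|^2\ge|A|^2-\ell\ge\kappa n/2$. The two factors have mean squares at most $C^n\eps^{2dmN}$ and $C^n\eps^{2dmn}$. This proves \eqref{integrals}.

\medskip\noindent\textbf{Step (b). Excluding solutions.}
Let $\lambda=\alpha^{-c_1/2}$. For dyadic $\eps\in[\eps_*,1/2]$, define
\[
\cS_\eps=\big\{\omega\in\cF:\ F(\omega,\eps)>\lambda^n\eps^\Delta,\ \ F(\omega,2\eps)\le\lambda^n(2\eps)^\Delta\big\}.
\]
Let $\cS_*$ be the set of $\omega\in\cF$ such that $F(\omega,\eps_*)\le\lambda^n\eps_*^\Delta$ and $|Pa|_\psi\le\alpha\sqrt n/2$ for some $a$ with $\gamma\sqrt n\le|a|\le1/\eps_*$.

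By Lemma~\ref{L-stable}, every point $\omega$ of the $c\eps$-neighbourhood of $\cS_\eps$ satisfies
\[
F(\omega,2\eps)\ge C^{-n}\lambda^n\eps^\Delta,\qquad F(\omega,\eps)\le C^n\lambda^n\eps^\Delta .
\]
By the first inequality, \eqref{integrals} and Markov's inequality, this neighbourhood has volume at most $C^n\lambda^{-2n}$. Now use the second inequality, \eqref{F1}, and Lemma~\ref{L-volume} at scale $c\eps$. They give
\[
\bP\big(\cE\text{ holds and }\cS_\eps\text{ contains a solution}\big)\le C^n\eps^{-\Delta}\cdot\lambda^{-2n}\cdot\lambda^n\eps^\Delta=(C/\lambda)^n .
\]
The same bound holds for $\cS_*$. Indeed, its $c\eps_*$-neighbourhood lies in $\cN$, and $F(\omega,\eps_*/2)\le C^n\lambda^n\eps_*^\Delta$ there. Fix $\alpha$ so small that $C/\lambda\le1/e$. There are at most $2n$ scales, so with high probability none of these sets contains a solution.

Since $F(\omega,1)\le1\le\lambda^n$, induction on the dyadic scales shows that every solution then has $F(\omega,\eps_*)\le\lambda^n\eps_*^\Delta$. As it is not in $\cS_*$,
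\[
|P_{S^c}a|_\psi^2\ge\alpha^2n/4-|S|/2\qquad\text{for }\gamma\sqrt n\le|a|\le1/\eps_* .
\]
For $|a|\le\gamma\sqrt n$ we use the flatness of $P_{S^c}$. Finally, for $y_1,y_2\in\cY$ we can write $\pr(Qy_1+Q^*y_2)=Pa$, where $P$ comes from a solution and $a=(|Qy_1|,|Q^*y_2|)\in\bK^2$ has norm $\nu$. This proves Proposition~\ref{P-good}.

\subsection{Small ball estimate for the quadratic form}\label{S-quad}

We now prove Proposition~\ref{P-quad}. It suffices to treat $e^{-c'n}\le\eps\le c'$ for a small constant $c'$. Goodness does not change when $Q$ is multiplied by a positive number, and our bounds will be uniform in $w$. So we normalize $|Q|=1$. Then $0<\rho<1$.

Choose a constant $C_1\ge1/\kappa$ with $\bP(|\xi|>C_1)\le c_0/10$. Put
\[
S_0=\{j:|x_j|>C_1\},\qquad x^0=\bE[x\mid S_0,x_{S_0}],\qquad x'=x-x^0 .
\]
The coordinates of $x^0$ are i.i.d.\ and centered, with variance at most $1$. Given $(S_0,x_{S_0})$, the coordinates of $x'$ are independent, centered and bounded by $2C_1$. Those outside $S_0$ satisfy the last inequality of \eqref{psi}.

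Partition $[n]$ into a bounded number $C_2$ of \emph{blocks} of size at most $c_0n/5$. For a block $I$, let $S$ contain each index outside $S_0\cup I$ independently with probability $c_0/10$. Let $y=(x'-x'')_S$, where $x''$ is a conditionally independent copy of $x'$. Take standard Gaussian vectors $g\in\bF^n$ and $g_1,g_2,g_3\in\bK^n$. The span of $y,g,g_1,g_2,g_3$ is independent of $X$.

By Proposition~\ref{P-good} and Markov's inequality, with high probability $(X,S_0,x_{S_0})$ has two properties. First, $|S_0|\le c_0n/5$. Second, for every block this span is good with conditional probability at least $1-e^{-cn}$. We condition on such a value until the last paragraph. Further conditioning on $x_I$ is denoted by $\bP_I$ and $\bE_I$.

\medskip\noindent\textbf{Step (a). The geometry of $Q$.}
This step depends on $X$ only. By Lemma~\ref{A-gauss}(i), with probability at least $0.9$ the span of $g_1,g_2,g_3$ is good and
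\begin{equation}\label{generic}
|Qg_1|,\,|Q^*g_3|\ge c,\qquad\dist(Qg_1,\bK Qg_2),\,\dist(Qg_2,\bK Qg_1)\ge c\rho .
\end{equation}
By Markov's inequality, with probability at least $0.9$ the vectors $Qg_1$ and $Q^*g_3$ are within $C\rho$ of the lines spanned by the top left and right singular vectors of $Q$. Fix an outcome with all these properties, and let $u,v$ be these two vectors normalized. With $\lambda_0=u^*Qv$,
\begin{equation}\label{rankone}
Q=\lambda_0uv^*+\tilde Q,\qquad|\lambda_0|\le1,\qquad|\tilde Q|\le C\rho .
\end{equation}
Let $\zeta=(\zeta_1,\zeta_2)=(u^*x,v^*x)\in\bK^2$. By \eqref{good} and Lemma~\ref{L-fourier}, the following holds conditionally on the coordinates in any three blocks:
\begin{equation}\label{linear}
\bP(|\zeta_2|\le\eps)\le C\eps^\beta,\qquad\sup_{a\in\bK^2}\bP\big(|\zeta-a|\le\eps^4\big)\le C(\eps^4)^{2\beta}.
\end{equation}

Let $q_1\ge q_2\ge\cdots$ be the eigenvalues of the real quadratic form $\mathfrak q(h)=|Qh|^2+|Q^*h|^2$ on $\bF^n$. We claim that
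\begin{equation}\label{tails}
\sum_{j\ge2\beta}q_j\ge c,\qquad\sum_{j>2\beta}q_j\ge c\rho^2 .
\end{equation}
For $a\in\bK^3$, let $La=\pr(a_1Qg_1+a_2Qg_2+a_3Q^*g_3)$. Apply \eqref{good} to small multiples of $a$ and use \eqref{generic}. With probability at least $0.9$, this gives $|La|\ge c\rho|a|$ for all $a$, and $|La|\ge c|a|$ when $a_2=0$.

Let $\Pi$ project on the orthogonal complement of the first $2\beta$ eigenvectors of $\mathfrak q$. As $\bK^3$ has real dimension $3\beta>2\beta$, some unit vector $a$ satisfies $La=\Pi La$. Hence $|\Pi L|\ge c\rho$ with probability at least $0.9$. On the other hand, $\bE|\Pi L|^2\le C\sum_{j>2\beta}q_j$. This proves the second bound in \eqref{tails}. The first follows in the same way, with $a_2=0$ and $2\beta-1$ eigenvectors.

The $r$-th elementary symmetric function of the $q_j$ is at least $\frac1{r!}\prod_{i\le r}\sum_{j\ge i}q_j$. Using $r=2\beta$ and $r=2\beta+1$, we obtain for $t\ge0$
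\begin{equation}\label{gaussdet}
\bE e^{-t^2\mathfrak q(g)/2}=\prod_j(1+t^2q_j)^{-1/2}\le C(1+t)^{-2\beta}(1+\rho t)^{-1}.
\end{equation}

\noindent\textbf{Step (b). The characteristic function.}
We show that for every block $I$, every $h\in\bF^n$ and every $\theta\in\bK$ with $|\theta|\le e^{c_0n/2}$,
\begin{equation}\label{charfun}
\big|\bE_Ie^{\ii\langle\theta,x^*Qx\rangle+\ii\langle h,x\rangle}\big|\le C(1+|\theta|)^{-\beta}(1+\rho|\theta|)^{-1/2}+e^{-cn}.
\end{equation}
We have $\langle\theta,x^*Qx\rangle=\frac12\langle x,Q_\theta x\rangle$, where $Q_\theta=\pr(\bar\theta Q+\theta Q^*)$ is self-adjoint. We decouple along the random set $S$, as in \cite{CJMS24}. Let $S'=(S_0\cup I\cup S)^c$. Apply the Cauchy--Schwarz inequality in $x_{S'}$, which duplicates $x_S$, and then integrate over $x_{S'}$. The phase is now linear in $x_{S'}$, with coefficient $Q_\theta y$. So the square of the left side of \eqref{charfun} is at most
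\[
\bE e^{-|(Q_\theta y)_{S'}|_\psi^2}\le\bE e^{-c_0|Q_\theta y|^2/2}+e^{-cn}.
\]
Here we used \eqref{good} with $y_1=\bar\theta y$ and $y_2=\theta y$, together with $|y|\le C\sqrt n$, $|Q_\theta y|^2\le2\nu^2$, and the fact that $|S|\le c_0n/5$ with high probability.

The coordinates of $y$ are independent. By \eqref{psi}, those outside $S_0\cup I$ have a characteristic function between $0$ and $e^{-c\psi}$. Therefore
\[
\bE e^{-c_0|Q_\theta y|^2/2}=\bE e^{\ii\sqrt{c_0}\langle y,Q_\theta g\rangle}\le\bE e^{-c|\sqrt{c_0}(Q_\theta g)_{(S_0\cup I)^c}|_\psi^2}\le\bE e^{-c|\theta|^2\mathfrak q(g)}+e^{-cn}.
\]
The last step is \eqref{good} for multiples of $g$; note that $|g|\le n$ with high probability. Now \eqref{gaussdet} gives \eqref{charfun}.

\medskip\noindent\textbf{Step (c). Comparison of two scales.}
Let $f=x^*Qx-w$ and $\rho_1=\max(\rho,\eps^2)$. Let $\chi:\bK^2\to[0,1]$ be the Fourier transform of a complex measure of total variation at most $C$; it may depend on $x_I$. For $\eta\ge\eps^3$, define the smoothed density
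\[
\cD(\eta)=\eta^{-\beta}\,\bE_I\big[\chi(\zeta)e^{-|f|^2/(2\eta^2)}\big]=(2\pi)^{-\beta/2}\int_\bK e^{-\eta^2|\theta|^2/2}\,\bE_I\big[\chi(\zeta)e^{\ii\langle\theta,f\rangle}\big]\,d\theta .
\]
Since \eqref{charfun} is uniform in $h$, it bounds the last expectation up to a constant. If $c'$ is small, the term $e^{-cn}$ and the range $|\theta|>e^{c_0n/2}$ contribute at most $C$ to the integral.

We draw two conclusions. First, with $\chi=1$ the integral is at most $C+C\ln_+(1/\max(\rho,\eta))$, and $\max(\rho,\eta)\ge\rho_1^{3/2}$. Hence
\begin{equation}\label{withlog}
\bP_I(|f|\le\eta)\le C\eta^\beta\ln(2/\rho_1)\le C(\eta/\rho_1)^\beta,\qquad\eta\ge\eps^3 .
\end{equation}
Second, for general $\chi$ and $\eps^3\le\eta\le\rho$,
\begin{equation}\label{twoscale}
|\cD(\eta)-\cD(\rho)|\le C+C\int_\bK\frac{\min(1,\rho^2|\theta|^2)}{|\theta|^\beta(1+\rho|\theta|)^{1/2}}\,d\theta\le C,
\end{equation}
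because the integral converges and does not depend on $\rho$.

\medskip\noindent\textbf{Step (d). Conclusion.}
Define
\begin{gather*}
\Gamma=\rho_1+|\tilde Qx^0|+|\tilde Q^*x^0|,\qquad\Gamma_I=\Gamma+|\tilde Qx'_I|+|\tilde Q^*x'_I|,\\
b=v^*x^0,\qquad R_I=1+C_2|v^*x'_I| .
\end{gather*}
Since $x'$ has bounded, independent, centered coordinates, \eqref{rankone} gives
\begin{equation}\label{moments}
\bE\Gamma_I^4\le C\Gamma^4,\qquad\bE R_I^4\le C .
\end{equation}
By \eqref{rankone} again, the event in Proposition~\ref{P-quad} implies that
\[
|f|\le2\eps(\rho+|\tilde Qx|)\qquad\text{or}\qquad|f|\le2\eps|\zeta_2| .
\]
In the first case $|f|\le C\eps\Gamma_I$ for some block $I$. By \eqref{withlog} and \eqref{moments}, this has probability at most $C\eps^\beta(\Gamma/\rho_1)^\beta$.

Consider the second case, under the additional condition $|\zeta|\le1/\eps$. By \eqref{linear} we may assume that $|\zeta_2|>\eps$. There is a block $I$ with $|\zeta_2-b|\le R_I$. There is also a dyadic $t\in[\eps/2,1/\eps]$ with $t\le|\zeta_2|\le2t$, and necessarily $t\le|b|+R_I$.

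Take smooth functions $\chi^0,\chi^1:\bK\to[0,1]$. Let $\chi^0$ equal $1$ on $\{|s|\le1\}$ and vanish outside $\{|s|\le2\}$. Let $\chi^1$ equal $1$ on $\{1\le|s|\le2\}$ and vanish outside $\{1/2\le|s|\le4\}$. The weight
\[
\chi(\zeta)=\chi^0(\eps\zeta_1)\,\chi^1(\zeta_2/t)\,\chi^0\big((\zeta_2-b)/R_I\big)
\]
is allowed in Step (c). By \eqref{twoscale}, the $\bP_I$-probability of the event associated with $(I,t)$ is at most
\begin{equation}\label{piece}
C(\eps t)^\beta\,\cD(4\eps t)\le C(\eps t)^\beta\big(1+\cD(\eta)\big),\qquad\eta=\max(4\eps t,\rho)\ge\rho_1 .
\end{equation}
Let $m_t$ be the Lebesgue measure of $\{s\in\bK:t/4\le|s|\le5t,\ |s-b|\le3R_I\}$. We claim that
\begin{equation}\label{coarse}
\cD(\eta)\le C+Ct^{-\beta}m_t(\Gamma_I/\rho_1)^\beta .
\end{equation}
If $|\lambda_0|<1/2$, then $\rho\ge c$ by \eqref{rankone}, and the claim is trivial. Assume that $|\lambda_0|\ge1/2$.

By \eqref{linear}, given any three blocks, the probability that $\zeta$ lies in a set is at most $C$ times the measure of the $\eps^4$-neighbourhood of that set. Apply this to
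\[
\{\zeta:\ \chi(\zeta)\ne0,\ |\lambda_0\bar\zeta_1\zeta_2-w'|\le s\},\qquad w'\in\bK,\quad s\ge\eps^2 .
\]
On the neighbourhood, $|\lambda_0\bar\zeta_1\zeta_2-w'|\le2s$, and $\zeta_2$ lies in the set that defines $m_t$. Integrating first in $\zeta_1$, we bound the probability by $C(s/t)^\beta m_t$.

Now expand $x^*\tilde Qx$ along the blocks and center each term. This gives $f=\lambda_0\bar\zeta_1\zeta_2-w'+\sum_iZ_i$, where $w'$ depends only on $x_I$ and the number of terms is bounded. Each $Z_i$ depends on $x_I$ and at most two other blocks, and $\bE_I|Z_i|^2\le C\Gamma_I^2$. If $|f|\le s$, then $|\lambda_0\bar\zeta_1\zeta_2-w'|\le s+C|Z_i|$ for some $i$. Conditioning on the blocks of $Z_i$, we get
\[
\bE_I\big[\chi(\zeta)1_{\{|f|\le s\}}\big]\le Ct^{-\beta}m_t(s+\Gamma_I)^\beta,\qquad s\ge\eta .
\]
Summing over $s=\eta,2\eta,3\eta,\dots$ against the Gaussian weight proves \eqref{coarse}.

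We have $\sum_tm_t\le CR_I^\beta$. So the sum of \eqref{piece} over the dyadic $t\le|b|+R_I$ is at most
\[
C\eps^\beta\big((|b|+R_I)^\beta+R_I^\beta(\Gamma_I/\rho_1)^\beta\big).
\]
Average over $x_I$ using \eqref{moments}, and sum over the blocks. Altogether, the event in Proposition~\ref{P-quad}, intersected with $\{|\zeta|\le1/\eps\}$, has conditional probability at most
\[
C\eps^\beta\big(|b|^\beta+(\Gamma/\rho_1)^\beta\big).
\]

Finally, condition on $X$ only. The objects $u,v,\tilde Q$ are then fixed. Hence $\bE|b|^2\le1$, $\bE\Gamma^2\le C\rho_1^2$ and $\bP(|\zeta|>1/\eps)\le2\eps^2$. Since $\beta\le2$, Proposition~\ref{P-quad} follows. The proof of Theorem~\ref{main} is complete.

\section{Optimality of the estimate}\label{sec-opt}

\subsection{The scale and the exponent}

\begin{theorem}
Let $\xi$ be a real Gaussian variable if $\bF=\bR$, and a circularly symmetric complex Gaussian variable if $\bF=\bC$. Let $k\ge n/2$ and $\kappa n\le N\le(n-k)/4$. For all $z\in\bF$ with $|z|\le c$, all $\eps\in[0,1]$ and large $n$,
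\[
\bP\big(s_N(Y-zI_N)\le\eps/n\big)\ge c\,\eps^\beta .
\]
\end{theorem}

\begin{proof}
Here $Y=X_2X_1^*$, where $X_1$ and $X_2$ are independent $N\times(n-k)$ blocks of $X$. With probability at least $1/2$, the matrix $\Sigma=(X_1X_1^*)^{1/2}$ has its spectrum in $[c,C]$. We can write $Y-zI_N=(G-z\Sigma^{-1})\Sigma$, where, given $X_1$, the matrix $G$ is $N\times N$ with i.i.d.\ entries distributed as $X_{11}$. By invariance, it suffices to prove the bound for $G+D$, where $D$ is a fixed diagonal matrix over $\bF$ whose norm is at most a small constant $\delta$.

\medskip\noindent\textbf{Step 1.}
Let $H$ be the upper left $(j-1)\times j$ block of $G+D$, and let $H^+$ be its pseudo-inverse. Let $a_j$ be the supremum of $\bE(n/|H^+|)^{1/2}$ over all such $D$. Clearly $a_j\le C\sqrt n$. We show that $a_N\le C$.

Let $d_i$ be the distance from row $i$ of $H$ to the span of the other rows. Then $|H^+|^2=\sum_id_i^{-2}$. For $j\ge N/2$, the inequality between power means gives
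\[
(n/|H^+|)^{1/2}\le\frac C{j-1}\sum_i(\sqrt n\,d_i)^{1/2}.
\]
Let $\Pi$ project on the two-dimensional kernel of the other rows. Then $d_i\le|G_{i,[j]}\Pi|+\delta|\Pi e_i|$. The other rows consist of a centered Gaussian column $h$, in position $i$, and an independent matrix $\tilde H$ of the same type as $H$, with $j-1$ in place of $j$. A kernel vector with $i$-th coordinate $1$ has norm at least $|\tilde H^+h|$. So $|\Pi e_i|\le1/|\tilde H^+h|$. By Lemma~\ref{A-gauss}(i),
\begin{equation}\label{kernel}
\bE\big(\sqrt n\,|\Pi e_i|\big)^{1/2}\le C\,\bE\big(n/|\tilde H^+|\big)^{1/2}.
\end{equation}
Thus $a_j\le C+C\sqrt\delta\,a_{j-1}$. If $\delta$ is small, iterating from $j=\lceil N/2\rceil$ gives $a_N\le C$.

\medskip\noindent\textbf{Step 2.}
Let $H$ consist of the first $N-1$ rows of $G+D$, let $r$ be the last row, and let $u$ be a unit vector in $\ker H$. Write $H=(H_0,h)$, with $H_0$ square. Then $|u_N|\le1/|H_0^{-1}h|$ and $|H_0^{-1}|\ge|H^+|$. As in \eqref{kernel}, $\bE(\sqrt n|u_N|)^{1/2}\le Ca_N$. So with probability at least $1/2$ we have $|H^+|\ge cn$ and $|u_N|\le C/\sqrt n$. Condition on such an $H$.

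Since $(-rH^+,1)(G+D)=(ru)u^*$, we have $s_N(G+D)\le|ru|/|rH^+|$. The numerator and denominator are independent, because $u$ is orthogonal to the range of $H^+$. The variable $\sqrt n\,ru$ is distributed as $\xi$ plus a bounded number. So its modulus is at most $c\eps$ with probability at least $c\eps^\beta$. By Lemma~\ref{A-gauss}(i), $|rH^+|\ge c\sqrt n$ with probability at least $1/2$. The theorem follows.
\end{proof}

\subsection{The exponential term}

Let $\xi$ be symmetric, with $\bP(\xi=0)=1/2$ and $\bP(|\xi|=\sqrt n)=n^{-2}$. Put the remaining mass on two points chosen so that $\bE\xi^2=1$. The fourth moments are bounded, so (A1) holds uniformly in $n$.

With probability at least $e^{-Cn}$, the first row of $X$ is $(e_1+e_{k+1})^*$ and the other rows vanish in column $k+1$ and, if it exists, in column $2k+1$. On this event $Ye_1=e_1$, so $s_N(Y-I_N)=0$. Under the assumptions of Theorem~\ref{main}, the term $e^{-cn}$ can therefore be improved only in the value of $c$, whatever the lag.

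\appendix

\section{Concentration inequalities}

Part (i) of the next lemma is a direct computation. Part (ii) and Lemma~\ref{A-diff} can be found in \cite{BLM13}.

\begin{lemma}\label{A-gauss}
(i) For a real-linear map $L$ and any $y$, $\bE e^{-|y+Lg|^2/2}\le\prod_j(1+s_j(L)^2)^{-1/2}$. Consequently $\bP(|y+Lg|\le t|L|)\le2t$ if $L\ne0$.

(ii) If $f$ is $1$-Lipschitz, then $f(g)$ has variance at most $1$, and $\bP(f(g)\le\bE f(g)-t)\le e^{-t^2/2}$ for $t\ge0$.
\end{lemma}

\begin{lemma}\label{A-diff}
Let $f$ be a function of $n$ independent variables that changes by at most $b$ when one variable is changed. Then $\bP(f\ge\bE f+t)\le\exp(-2t^2/(nb^2))$ for $t\ge0$.
\end{lemma}

\section{Other lemmas}

The first lemma is the little Grothendieck theorem in the form of a Pietsch factorization; see \cite{Pis12}. Complex coefficients are handled by separating real and imaginary parts. The second lemma is the usual volumetric bound.

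\begin{lemma}\label{A-groth}
Let $u_1,\dots,u_n$ be vectors of a Hilbert space such that $|\sum\pm u_j|\le b$ for all choices of signs. There is a probability vector $(p_j)$ such that $|\sum a_ju_j|^2\le Cb^2\sum p_j|a_j|^2$ for all scalars $a_j$, where $C$ is absolute.
\end{lemma}

\begin{lemma}\label{A-cover}
An ellipsoid in $\bR^q$ with semi-axes $a_1,\dots,a_q\ge r$ can be covered by $\prod_i(3a_i/r)$ balls of radius $r$.
\end{lemma}

\end{document}
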